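\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Coset representatives with few differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $T$ be a set of coset representatives for a subgroup $H$ of a finite abelian group $G$. In 2026, Barcau, Pa\c{s}ol and \c{T}urca\c{s} determined the least possible size of $T-T$ when $G/H$ is cyclic. The basic case they left open is $G=(\Z/n^2\Z)^d$ and $H=nG$ with $d\ge2$. We prove that in this case the minimum is exactly $(2n-1)^d$, for every $d$ and every $n$ that is large enough in terms of $d$, and that only boxes attain it. We also find the minimum asymptotically for all groups of bounded rank whose order has no small prime factor.
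\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a subgroup of a finite abelian group $G$. A \textit{transversal} of $H$ is a subset of $G$ that meets every coset of $H$ exactly once. For $A,B\subseteq G$, write $A\pm B=\{a\pm b\mid a\in A,\ b\in B\}$. The \textit{transversal difference number} of the pair $(G,H)$ is
\[\delta(G,H)=\min\{|T-T| \mid T \text{ is a transversal of } H\}.\]
It equals $|G/H|$ exactly when $H$ is a direct summand of $G$.

Transversals with small sumsets arise in the study of carries \cite{DSS}. The number $\delta(G,H)$ was introduced by Barcau, Pa\c{s}ol and \c{T}urca\c{s} \cite{BPT}, who were motivated by homomorphic encryption. They proved the following.

\begin{theorem}[\cite{BPT}]\label{cyclic}
Let $m(G,H)$ be the largest order of a subgroup $J\le G$ with $J\cap H=0$. Then $\delta(G,H)\ge 2|G/H|-m(G,H)$, with equality if $G/H$ is cyclic.
\end{theorem}

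The basic pairs for which this does not determine $\delta(G,H)$ are the \textit{square-modulus} pairs
\[G=(\Z/n^2\Z)^d,\qquad H=nG,\qquad d\ge2.\]
For a basis $g_1,\dots,g_d$ of $G$ over $\Z/n^2\Z$, the \textit{box}
\[\{x_1g_1+\dots+x_dg_d\mid 0\le x_i<n\}\]
is a transversal with $(2n-1)^d$ differences, whereas Theorem~\ref{cyclic} gives only the lower bound $2n^d-1$. The square-modulus problem is left open in \cite[Section~8]{BPT}. For its smallest instance, the authors prove the lower bound $3p^2-p-1$ \cite[Theorem~6.5]{BPT} and predict that the box is optimal.

\begin{conjecture}[{\cite[Conjecture~6.2]{BPT}}]\label{plane}
If $p$ is an odd prime and $G=(\Z/p^2\Z)^2$, then $\delta(G,pG)=(2p-1)^2$.
\end{conjecture}

We prove two results. The first finds the leading term of $\delta(G,H)$ for general pairs. Let $\rho(G,H)$ be the least number of generators of $G/(H+J)$, over all subgroups $J\le G$ with $J\cap H=0$.

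\begin{theorem}\label{general}
For every pair, $\delta(G,H)\le 2^{\rho(G,H)}|G/H|$. Conversely, for all $r\ge0$ and $\varepsilon>0$ there is $p_0$ such that
\[\delta(G,H)\ge(2^r-\varepsilon)|G/H|\]
whenever $\rho(G,H)\ge r$ and every prime factor of $|G|$ is at least $p_0$.
\end{theorem}

The second is our main theorem. It solves the square-modulus problem exactly, in every rank, for all large moduli. It allows two different transversals, and the modulus need not be prime.

\begin{theorem}\label{main}
For every $d\ge1$ there is $n_0(d)$ with the following property. If $n\ge n_0(d)$ and $A,B$ are transversals of $nG$ in $G=(\Z/n^2\Z)^d$, then
\[|A+B|\ge(2n-1)^d,\]
with equality if and only if $A$ and $B$ are translates of the same box. In particular, $\delta(G,nG)=(2n-1)^d$.
\end{theorem}

The last assertion follows by taking $B=-A$. The case $d=2$ gives Conjecture~\ref{plane} for all but finitely many $p$. Reduction modulo $n^2$ shows that the inequality also holds for transversals of $n\Z^d$ in $\Z^d$.

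\begin{remark}
The leading term does not single out the box. Let $K$ be any convex body that tiles $\R^d$ by the translations in $\Z^d$, such as a hexagon in the plane. A transversal chosen inside $nK$ has $(2^d+o(1))n^d$ differences. To prove Theorem~\ref{main} we must therefore find the term of order $n^{d-1}$ for all these shapes, and then treat the cube exactly.
\end{remark}

\begin{remark}
The proof uses compactness and gives no explicit value of $n_0(d)$. We do not settle the moduli $n<n_0(d)$.
\end{remark}

Section~\ref{secupper} gives the upper bound in Theorem~\ref{general}, and Section~\ref{secgeneral} gives the lower bound. Theorem~\ref{main} is proved in Sections~\ref{secoutline}--\ref{secfinal}, apart from a lattice point estimate that is proved in Appendix~\ref{appcount}.

\section{The upper bound}\label{secupper}
Let $J\le G$ satisfy $J\cap H=0$, and write
\[G/(H+J)\cong\Z/n_1\Z\times\dots\times\Z/n_r\Z.\]
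Lift the standard generators to $g_1,\dots,g_r\in G$. Then
\[T=J+\{x_1g_1+\dots+x_rg_r\mid0\le x_i<n_i\}\]
is a transversal of $H$, and
\[|T-T|\le|J|\prod_{i=1}^r(2n_i-1)\le2^r|G/H|.\]
Choosing $J$ so that $r=\rho(G,H)$ proves the first assertion of Theorem~\ref{general}.

\section{The leading term}\label{secgeneral}
In this section we finish the proof of Theorem~\ref{general} and prepare two lemmas for Theorem~\ref{main}. Combining Freiman's theorem with the Brunn--Minkowski inequality in this way is the idea behind the Freiman--Bilu theorem \cite{Bilu,GT}.

We use Freiman's theorem in the following form. The progression is supplied by Green and Ruzsa \cite{GR}, and the injectivity by the theorem of Tao and Vu \cite{TVjohn} on proper coset progressions.

\begin{theorem}[\cite{GR,TVjohn}]\label{freiman}
For every $\lambda$ there is $C$ with the following property. If $X$ is a nonempty subset of a finite abelian group $G$ and $|X+X|\le\lambda|X|$, then there are a subgroup $L\le G$, elements $g_1,\dots,g_k\in G$ with $k\le C$, and positive integers $N_1,\dots,N_k$ with $|L|N_1\cdots N_k\le C|X|$, such that the homomorphism
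\[\varphi:\Z^k\times L\to G,\qquad(x,\ell)\mapsto \ell+\sum x_ig_i\]
is injective on $\prod[0,2N_i)\times L$, and the image of $\prod[0,N_i)\times L$ contains a translate of $X$.
\end{theorem}

We also use the Brunn--Minkowski inequality with its equality case \cite{HM,HO}. If $X,Y\subset\R^m$ are bounded Borel sets of positive measure, then
\[\vol(X+Y)\ge\bigl(\vol(X)^{1/m}+\vol(Y)^{1/m}\bigr)^m.\]
Equality implies that $X$ and $Y$ are obtained from homothetic convex bodies by removing null sets.

From now on we work with sequences of sets and omit the index of the sequence. Asymptotic notation refers to this index.

\begin{lemma}\label{lift}
Let $A,B$ be transversals of $H$ in $G$ with $|A+B|=O(|A|)$. After passing to a subsequence and translating $A$ and $B$, there are $L,g_i,N_i,\varphi$ as in Theorem~\ref{freiman}, and constants $k\ge m\ge0$, such that:
\begin{enumerate}[(a)]
\item $A$ and $B$ lift to subsets of $\prod[0,N_i)\times L$ whose sumset has size $|A+B|$;
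\item $|L|N_1\cdots N_k=O(|A|)$ and $|L\cap H|=O(1)$;
\item $N_i\to\infty$ for $i\le m$, and $N_i$ is constant for $i>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Pl\"unnecke's inequality \cite[Chapter~6]{TV}, both $|A+A|$ and $|B+B|$ are $O(|A|)$. So Theorem~\ref{freiman} applies to $A\cup B$, giving (a) and the first bound in (b). Each coset of $L\cap H$ contains at most one element of $A$. Hence $|A|\le N_1\cdots N_k|L|/|L\cap H|$, which gives the second bound. For (c), reorder the $g_i$ and pass to a subsequence.
\end{proof}

We put $W=\Z^{k-m}\times L$ and identify $A$ and $B$ with their lifts to $\Z^m\times W$.

\begin{lemma}\label{limit}
Fix $m\ge1$. Let $A,B\subset\Z^m\times W$ be finite sets with $|A|=|B|>0$, let $N_1,\dots,N_m\to\infty$, and put $\pi(x,w)=(x_1/N_1,\dots,x_m/N_m)$. Suppose that $\pi(A)$ and $\pi(B)$ stay bounded, and that each fiber of $\pi$ contains $O(|A|/(N_1\cdots N_m))$ points of $A$, of $B$ and of $A+B$. Then
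\[|A+B|\ge(2^m-o(1))|A|.\]
Suppose moreover that $|A+B|\le2^m|A|$. Then there are a convex body $K$ and $c\in\R^m$ such that the following hold along a subsequence.
\begin{enumerate}[(a)]
\item $\pi(A)\to K$ and $\pi(B)\to K+c$ in the Hausdorff metric.
\item The images under $\pi$ of the counting measures of $A$, $B$ and $A+B$, divided by $|A|$, converge weakly to the measures of constant density $\theta=1/\vol K$ on $K$, $K+c$ and $2K+c$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $\pi(A)$ and $\pi(B)$ converge to compact sets $X$ and $Y$, and the three measures converge weakly. By the hypothesis on fibers, the limit measures have bounded densities $f$, $g$ and $s$. We have $\int f=\int g=1$ and $\int s=\lim|A+B|/|A|$. By symmetry we may assume that $\vol Y\ge\vol X$.

Let $y\in Y$, and choose $b\in B$ with $\pi(b)\to y$. Since $A+b\subseteq A+B$,
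\begin{equation}\label{shift}
s(x+y)\ge f(x)\quad\text{for almost every }x.
\end{equation}
Let $\theta$ be the essential supremum of $f$. For $0<\tau<\theta$, let $E_\tau\subseteq X$ be the set of Lebesgue density points of $\{f>\tau\}$. By \eqref{shift}, every point of $E_\tau+Y$ is a density point of $\{s>\tau\}$. Therefore
\begin{equation}\label{levels}
\vol\{s>\tau\}\ge\vol(E_\tau+Y)\ge\bigl(\vol(E_\tau)^{1/m}+\vol(Y)^{1/m}\bigr)^m\ge2^m\vol E_\tau .
\end{equation}
Integrating over $\tau$ gives $\int s\ge2^m$, which proves the first assertion.

If $|A+B|\le2^m|A|$, then equality holds throughout \eqref{levels} for almost every $\tau<\theta$. Thus $\vol E_\tau=\vol X=\vol Y$, so $f=\theta$ almost everywhere on $X$. By the equality case of Brunn--Minkowski, the compact set $Y$ is a convex body, and $X$ agrees with a translate of $Y$ up to a null set. As $\vol X=\vol Y$, we may exchange $A$ and $B$ in this argument. It follows that $X$ is a convex body too, that $Y=X+c$ for some $c$, and that $g=\theta$ almost everywhere on $Y$. Finally, \eqref{shift} gives $s\ge\theta$ almost everywhere on $X+Y$. Since $\int s=2^m=\theta\vol(X+Y)$, this determines $s$.
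\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{general}]
We may assume that $r\ge1$. Suppose that there is a sequence of counterexamples $(G,H,T)$ in which the least prime factor of $|G|$ tends to infinity. Apply Lemma~\ref{lift} with $A=T$ and $B=-T$. Since $|L\cap H|$ is bounded, eventually $L\cap H=0$.

The image of $L+\langle g_1,\dots,g_m\rangle$ in $G/H$ has bounded index, because $O(1)$ of its cosets cover the image of $T$. So eventually the index is $1$. Then $G/(H+L)$ is generated by $m$ elements, and $m\ge r$. Each fiber of $\Z^m\times W\to\Z^m$ contains $O(|L|)$ points of $A$, $B$ and $A+B$. Lemma~\ref{limit} now gives $|T-T|\ge(2^r-o(1))|T|$, a contradiction.
\end{proof}

\section{An outline of the proof of Theorem~\ref{main}}\label{secoutline}
We argue by induction on $d$, and consider transversals with $|A+B|\le(2n-1)^d$ for an infinite set of moduli $n$. There are four steps.
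\begin{enumerate}
\item We lift $A$ and $B$ to $\Z^d$ so that $A/n$ and $B/n$ converge to a convex body $K$ that tiles $\R^d$ by $\Z^d$.
\item We prove that $|A+B|\ge(2n)^d-(\frac12\sigma(K)+o(1))(2n)^{d-1}$, where $\sigma(K)$ is the lattice surface area of $K$.
\item We show that $\sigma(K)<2d$ unless $K$ is a unit cube in some basis of $\Z^d$. So $K$ is such a cube.
\item We slice $A$ and $B$ parallel to a facet of the cube, and use the theorem in rank $d-1$ to show that they are boxes.
\end{enumerate}

\section{Reduction to a convex body}\label{secconvex}
The next lemma is step (1). It is a qualitative stability statement for two transversals. Quantitative results of this kind for $A+A$ in $\Z^d$ were proved by van Hintum, Spink and Tiba \cite{HST}.

\begin{lemma}\label{structure}
Let $n\to\infty$, and let $A,B$ be transversals of $H=nG$ in $G=(\Z/n^2\Z)^d$ with $|A+B|\le(2n)^d$. There is a convex body $K$ with $\vol K=1$ and $K+\Z^d=\R^d$ such that the following holds along a subsequence. For a suitable basis of $G$, translates of $A$ and $B$ lift to transversals $A',B'$ of $n\Z^d$ in $\Z^d$, with $|A'+B'|=|A+B|$ and with $A'/n\to K$ and $B'/n\to K$ in the Hausdorff metric.
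\end{lemma}

\begin{proof}
Apply Lemma~\ref{lift}. Multiplication by $n$ on $L$ has kernel $L\cap H$ and image inside $L\cap H$, so $|L|\le|L\cap H|^2=O(1)$. We may therefore assume that $W$ is a fixed group. The $W$-coordinates of the points of $A$ and $B$ lie in a fixed finite set.

The group $G/H$ is covered by $O(1)$ cosets of the subgroup generated by the images of $g_1,\dots,g_m$. This subgroup has order at most $n^m$, so $m\ge d$. Lemma~\ref{limit} gives $m\le d$. For each $i\le d$, the group $G/H$ is covered by $O(N_i)$ cosets of a subgroup with $d-1$ generators, so $n=O(N_i)$. As $N_1\cdots N_d=O(n^d)$, we also have $N_i=O(n)$.

We now apply Lemma~\ref{limit} again, with $\pi(x,w)=x/n$, and translate $B$ so that $c=0$. It remains to find a lattice in $\Gamma=\Z^d\times W$ in which $A$ and $B$ have density $1$.

\smallskip\noindent\textit{Almost periods.}
For $v\in\Gamma$ put $\|v\|=|A\,\triangle\,(A+v)|/n^d$. This quantity is symmetric and subadditive in $v$. Call a sequence $v$ in $\Gamma$ \textit{short} if $\pi(v)\to0$ and its $W$-coordinates lie in a finite set. We claim that
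\begin{equation}\label{period}
\text{if $v$ is short and $v\in B-B$, then }\|v\|\to0.
\end{equation}
Write $v=b-b'$. It suffices to consider a subsequence along which $\pi(b)$ and $\pi(b')$ tend to a point $y$. Both $A+b$ and $A+b'$ lie in the part of $A+B$ that $\pi$ maps within $o(1)$ of $K+y$. By Lemma~\ref{limit}(b), this part has at most $(1+o(1))n^d$ elements. Since $|A|=n^d$, the claim follows.

Let $u$ be a short sequence in $\Z^d\times0$. For a large enough constant $J$, independent of $u$, the sets $B+ju$ with $0\le j\le J$ eventually lie in a common set of at most $Jn^d$ elements. Two of them meet, so $ju\in B-B$ for some $1\le j\le J$. With $M=J!$, it follows from \eqref{period} that $\|Mu\|\to0$.

Pass to a subsequence along which $\|v\|$ converges for every fixed $v\in\Gamma$. Let $\Lambda$ be the subgroup of those $v$ for which the limit is $0$. It contains $M\Z^d\times0$. Every short sequence has the form $Mu+v_0$, where $u$ is short in $\Z^d\times0$ and $v_0$ ranges over a finite set. Hence
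\begin{equation}\label{criterion}
\text{a short sequence $v$ has $\|v\|\to0$ if and only if eventually }v\in\Lambda.
\end{equation}

\smallskip\noindent\textit{The lattice.}
Since $\pi(B)$ converges to a convex body, any two points of $B$ are joined by a chain in $B$ whose steps $v$ satisfy $|\pi(v)|=o(1)$ uniformly. By \eqref{period} and \eqref{criterion}, eventually all such steps lie in $\Lambda$. So $B$ lies in one coset of $\Lambda$.

In the same way, $A$ lies in one coset of the group $\Lambda'$ defined from $B$. If $v\in\Lambda$, then eventually $A$ meets $A+v$, so $v\in\Lambda'$. By symmetry $\Lambda=\Lambda'$. After bounded translations, we have $A,B\subset\Lambda$.

Next, $\Lambda\cap(0\times W)=0$. Otherwise this group contains an element $w$ of infinite order or of prime order. In the first case, $A$ is disjoint from $A+jw$ for a fixed large $j$. In the second case $w\in L$, and every element of prime order in $G$ lies in $H$, so $A$ is disjoint from $A+w$. Both cases contradict the definition of $\Lambda$.

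Thus $\Lambda$ projects isomorphically onto a subgroup of finite index in $\Z^d$, and the $W$-coordinate takes finitely many values on $\Lambda$. Choose a basis to identify $\Lambda$ with $\Z^d$, and replace $K$ by the corresponding linear image. The conclusions of Lemma~\ref{limit} still hold, with $\theta=1/\vol K$. By \eqref{criterion}, every sequence $v=o(n)$ in $\Z^d$ now has $\|v\|\to0$. Equivalently,
\[\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \max_{|v|_\infty\le\varepsilon n}\|v\|=0.\]

\smallskip\noindent\textit{The density.}
The number of pairs $(a,a')\in A^2$ with $|a-a'|_\infty\le\varepsilon n$ is
\[n^d\sum_{|v|_\infty\le\varepsilon n}\Bigl(1-\frac{\|v\|}2\Bigr).\]
Divide by $n^d(2\varepsilon n)^d$, and let $n\to\infty$ and then $\varepsilon\to0$. The limit is $1$. By weak convergence, it also equals $\theta^2\vol K=\theta$. Hence $\vol K=1$.

The map $\Z^d=\Lambda\to G/H$ is surjective, because the image of $A$ is all of $G/H$. Its kernel is therefore $n\Z^d$, and the lifts $A',B'$ are transversals of $n\Z^d$. The basis vectors of $\Lambda$ generate $G$ modulo $nG$, so they map to a basis of $G$. Finally, dividing $A'+n\Z^d=\Z^d$ by $n$ and passing to the limit gives $K+\Z^d=\R^d$.
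\end{proof}

\section{The boundary term}\label{secboundary}
This section contains steps (2) and (3). Let $d\ge2$, and let
\[K=\{x\in\R^d\mid\langle\nu_j,x\rangle\le h_j\text{ for }1\le j\le m\}\]
be a polytope with facets $F_1,\dots,F_m$ and with $0$ in its interior. Call $j$ \textit{rational} if $\nu_j$ is a multiple of an integer vector. In that case we scale $\nu_j$ to be a primitive integer vector. Put
\[s_j=\frac{\vol_{d-1}F_j}{|\nu_j|},\qquad\sigma(K)=\sum_{j\text{ rational}}s_j .\]

\begin{lemma}\label{boundary}
Suppose that $\vol K=1$. Let $A,B\subset\Z^d$ have $n^d$ elements each, and suppose that $A/n$ and $B/n$ lie within $o(1)$ of $K$ as $n\to\infty$. Then
\[|A+B|\ge(2n)^d-\bigl(\tfrac12\sigma(K)+o(1)\bigr)(2n)^{d-1}.\]
\end{lemma}

The proof needs two auxiliary results. The first is essentially due to Green and Tao \cite{GT} and uses the compressions of Bollob\'as and Leader \cite{BL}. Write $\pi_I$ for the projection onto the coordinates in $I$.

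\begin{lemma}\label{discrete}
For finite nonempty $A,B\subset\Z^k$,
\[|A+B|\ge\bigl(|A|^{1/k}+|B|^{1/k}\bigr)^k-\sum_{I\subsetneq\{1,\dots,k\}}|\pi_I(A+B)|.\]
\end{lemma}

\begin{proof}
To compress a set in direction $i$, replace its intersection with each line in that direction by the initial segment of $\{0,1,\dots\}$ of the same size. This does not increase the size of any coordinate projection. Since $|X+Y|\ge|X|+|Y|-1$ in $\Z$, it also preserves inclusions of the form $A+B\subseteq S$.

Compressing $A$, $B$ and $S=A+B$ in each direction in turn gives down-sets with $A^*+B^*\subseteq S^*$. Brunn--Minkowski for $A^*+[0,1]^k$ and $B^*+[0,1]^k$ yields
\[\bigl(|A|^{1/k}+|B|^{1/k}\bigr)^k\le|S^*+\{0,1\}^k|=\sum_{I\subseteq\{1,\dots,k\}}|\pi_I(S^*)|.\qedhere\]
\end{proof}

The second is a lattice point estimate of classical type.

\begin{lemma}\label{count}
Let $P=\{x\mid\langle\nu_j,x\rangle\le\gamma_j\text{ for all }j\}$, where $0<\gamma_j=O(n)$, and $\gamma_j\in\Z+\frac12$ for rational $j$. Then $|P\cap\Z^d|=\vol P+o(n^{d-1})$.
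\end{lemma}

\begin{proof}
See Appendix~\ref{appcount}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{boundary}]
We cut thin caps of nearly equal size from $A$ and $B$, in the manner of Hadwiger and Ohmann \cite{HO}. We then apply Lemma~\ref{discrete} to each pair of caps, in a basis adapted to the corresponding facet. Note that the hypotheses imply that $A$ and $B$ each contain all but $o(n^d)$ of the lattice points of $nK$.

\smallskip\noindent\textit{Choice of bases.}
Fix $\eta\in(0,1)$. For each $j$ there is a basis $e_{j1},\dots,e_{jd}$ of $\Z^d$ such that $\sum_i|\langle\nu_j,e_{ji}\rangle|$ equals $1$ if $j$ is rational, and is less than $\eta$ otherwise. The rational case holds because $\nu_j$ is primitive. In the other case, two coordinates of $\nu_j$ have irrational ratio. The Euclidean algorithm makes these two arbitrarily small and nonzero, and we reduce the remaining coordinates modulo one of them.

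For a convex set $C$ and a primitive vector $e$, let $p_e(C)$ be $|e|$ times the $(d-1)$-volume of the projection of $C$ onto $e^\perp$. The $o(n)$-neighborhood of $2nC$ meets at most $(p_e(C)+o(1))(2n)^{d-1}$ lattice lines parallel to $e$. Also $p_e(F_j)=s_j|\langle\nu_j,e\rangle|$.

As $\varepsilon\to0$, the cap $C_j=\{x\in K\mid\langle\nu_j,x\rangle\ge(1-\varepsilon)h_j\}$ tends to $F_j$. So we can fix $\varepsilon\in(0,\eta)$ with
\begin{equation}\label{shadows}
\sum_{j=1}^m\sum_{i=1}^dp_{e_{ji}}(C_j)\le\sigma(K)+O_K(\eta).
\end{equation}

\smallskip\noindent\textit{The cuts.}
For $j=1,\dots,m$ in turn, do the following. Choose $\alpha_j\in\Z+\frac12$ within $1$ of $(1-\varepsilon)h_jn$, and remove from $A$ the set $A_j$ of remaining points with $\langle\nu_j,x\rangle>\alpha_j$. Then remove from $B$ the set $B_j$ of remaining points with $\langle\nu_j,x\rangle>\beta_j$, where $\beta_j\in\Z+\frac12$ is least such that $|B_j|\le|A_j|$. Let $A_0$ and $B_0$ be the sets left at the end.

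The hyperplane $\langle\nu_j,x\rangle=(1-\varepsilon)h_j$ meets the interior of the polytope obtained from $K$ by deleting $C_1,\dots,C_{j-1}$. Comparing volumes, we see by induction on $j$ that $\beta_j=(1-\varepsilon)h_jn+o(n)$. We also see that every $A_j$ and $B_j$, including $A_0$ and $B_0$, has size of order $n^d$.

A slab of bounded width contains $O(n^{d-1})$ points of $B$. Hence $|A_j|-|B_j|=O(n^{d-1})$ for $0\le j\le m$, and
\begin{equation}\label{balance}
\sum_{j=0}^m\sqrt{|A_j||B_j|}=n^d-\frac12\sum_{j=0}^m\Bigl(\sqrt{|A_j|}-\sqrt{|B_j|}\Bigr)^2=n^d-O(n^{d-2}).
\end{equation}

Let $P_\alpha=\{x\mid\langle\nu_j,x\rangle\le\alpha_j\text{ for all }j\}$, and define $P_\beta$ and $P_{\alpha+\beta}$ in the same way. For $z\in A_j+B_j$ with $j\ge1$, the first index $i$ with $\langle\nu_i,z\rangle>\alpha_i+\beta_i$ is $j$. So the sets $A_1+B_1,\dots,A_m+B_m$ and $P_{\alpha+\beta}$ are pairwise disjoint.

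\smallskip\noindent\textit{The caps.}
For $j\ge1$, the set $A_j+B_j$ lies within $o(n)$ of $2nC_j$. Apply Lemma~\ref{discrete} in the basis $e_{j1},\dots,e_{jd}$. Projections onto at most $d-2$ coordinates contribute $O(n^{d-2})$. By \eqref{shadows} and the AM--GM inequality,
\begin{equation}\label{caps}
\sum_{j=1}^m|A_j+B_j|\ge2^d\sum_{j=1}^m\sqrt{|A_j||B_j|}-\bigl(\sigma(K)+O_K(\eta)+o(1)\bigr)(2n)^{d-1}.
\end{equation}

\smallskip\noindent\textit{The core.}
For large $n$, every lattice point $z\in P_{\alpha+\beta}$ lies in $A+B$. Indeed, $z$ is within $o(n)$ of $2(1-\varepsilon)nK$, so $nK\cap(z-nK)$ contains a ball of radius at least a constant times $n$. Both $A$ and $z-B$ contain all but $o(n^d)$ of the lattice points of this ball, so they meet.

For rational $j$, the number $\alpha_j+\beta_j$ is an integer. Increasing it by $\frac12$ adds no lattice points to $P_{\alpha+\beta}$, but adds volume $(\frac12s_j+o(1))(2(1-\varepsilon)n)^{d-1}$. Do this for every rational $j$. Lemma~\ref{count} then gives
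\[|P_{\alpha+\beta}\cap\Z^d|=\vol P_{\alpha+\beta}+\bigl(\tfrac12(1-\varepsilon)^{d-1}\sigma(K)+o(1)\bigr)(2n)^{d-1}.\]
We have $P_{\alpha+\beta}\supseteq P_\alpha+P_\beta$, and also $A_0\subset P_\alpha$ and $B_0\subset P_\beta$. By Brunn--Minkowski and Lemma~\ref{count},
\[\vol P_{\alpha+\beta}\ge2^d\sqrt{\vol P_\alpha\vol P_\beta}\ge2^d\sqrt{|A_0||B_0|}-o(n^{d-1}).\]
Adding the core to \eqref{caps} and using \eqref{balance}, we obtain
\[|A+B|\ge(2n)^d-\bigl(\tfrac12\sigma(K)+O_K(\eta)+o(1)\bigr)(2n)^{d-1}.\]
Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

A convex body $K$ with $\vol K=1$ and $K+\Z^d=\R^d$ tiles $\R^d$ by lattice translations. By a theorem of Minkowski \cite{Mink}, it is a centrally symmetric polytope.

\begin{lemma}\label{tile}
Suppose that $K=-K$, $\vol K=1$ and $K+\Z^d=\R^d$. Then $\sigma(K)\le2d$. If equality holds, then $K=[-\frac12,\frac12]^d$ in some basis of $\Z^d$.
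\end{lemma}

\begin{proof}
If $j$ is rational, applying $\langle\nu_j,\cdot\rangle$ to $K+\Z^d=\R^d$ gives $[-h_j,h_j]+\Z=\R$. So $h_j\ge\frac12$. Decomposing $K$ into cones over its facets, we find
\[d=d\vol K=\sum_{j=1}^mh_js_j\ge\tfrac12\sigma(K).\]
If equality holds, then every $j$ is rational and has $h_j=\frac12$. Choose $d$ linearly independent normals $\nu_j$, with determinant $D$. Then $K$ lies in the parallelepiped on which $|\langle\nu_j,x\rangle|\le\frac12$ for these normals, and its volume is $1/|D|\le1$. Hence $|D|=1$ and $K$ is this parallelepiped.
\end{proof}

\section{Transversals close to a cube}\label{seccube}
We come to step (4). We sort the slices of $A$ and $B$ by size and compare them with the sorted slices of $A+B$. This comparison is the one used for sums in grids in \cite{BL}, and for difference sets in $(\Z/p\Z)^2$ by Lee \cite[Section~6]{Lee}.

\begin{lemma}\label{cube}
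Let $d\ge2$, and assume Theorem~\ref{main} in rank $d-1$. Let $A,B$ be transversals of $n\Z^d$ in $\Z^d$ that lie within $o(n)$ of $[-\frac n2,\frac n2]^d$. Suppose that the first coordinate takes more than $n$ values on $A$ or on $B$. Then $|A+B|>(2n-1)^d$ for all large $n$.
\end{lemma}

\begin{proof}
Put $k=d-1$. For $X\subset\Z^d$ and $a\in\Z$, write $X_a=\{x\in\Z^k\mid(a,x)\in X\}$. List the nonempty slices of $A$ and $B$ in decreasing order of size as $A_{a_1},\dots,A_{a_r}$ and $B_{b_1},\dots,B_{b_s}$. Put
\[\alpha_i=|A_{a_i}|/n^k,\qquad\beta_j=|B_{b_j}|/n^k.\]
The slices of $A$ whose indices lie in one residue class modulo $n$ partition a transversal of $n\Z^k$. All the $a_i$ lie in an interval of length $n+o(n)$. Therefore $\sum\alpha_i=n$, and all but $o(n)$ of the $\alpha_i$ equal $1$. The same holds for the $\beta_j$. By hypothesis, some residue class contains two nonempty slices of the same set, so $\min(\alpha_r,\beta_s)\le\frac12$.

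If $\alpha_i=\beta_j=1$, then both slices are transversals, and the theorem in rank $k$ gives
\begin{equation}\label{full}
|A_{a_i}+B_{b_j}|\ge(2n-1)^k.
\end{equation}
For any $i$ and $j$, Lemma~\ref{discrete} gives
\begin{equation}\label{partial}
|A_{a_i}+B_{b_j}|\ge n^k\bigl(\alpha_i^{1/k}+\beta_j^{1/k}\bigr)^k-O(n^{k-1}).
\end{equation}

Let $\mu_t$ be the $t$th largest size of a slice of $A+B$. The set $\{a_1,\dots,a_i\}+\{b_1,\dots,b_j\}$ has at least $i+j-1$ elements, and the right side of \eqref{partial} does not increase with $i$ or $j$. Hence \eqref{full}, when it applies, and \eqref{partial} both hold with $\mu_{i+j-1}$ on the left side.

Now walk from $(i,j)=(1,1)$ to $(r,s)$. At each step increase one index by $1$, choosing the index whose next entry $\alpha_{i+1}$ or $\beta_{j+1}$ is larger. Put $m_1=1$, and let $m_t$ be the new entry on arrival at the position with $i+j-1=t$. Then
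\[1=m_1\ge m_2\ge\dots\ge m_{r+s-1},\qquad m_{r+s-1}\le\tfrac12,\qquad\sum_tm_t=2n-1.\]
At position $t\ge2$, one of $\alpha_i,\beta_j$ equals $m_t$ and the other is at least $m_{t-1}$.

If $m_t=1$, then $\mu_t\ge(2n-1)^k$. For $0\le x\le y$, the binomial theorem gives $(x^{1/k}+y^{1/k})^k\ge2^kx+(y-x)$. So if $m_t<1$, then
\[\mu_t\ge(2n-1)^km_t+n^k(m_{t-1}-m_t)-O(n^{k-1}).\]
There are only $o(n)$ positions of the second kind. Summing over $t$, we get
\[|A+B|\ge(2n-1)^d+n^k(1-m_{r+s-1})-o(n^k)\ge(2n-1)^d+\bigl(\tfrac12-o(1)\bigr)n^k.\qedhere\]
\end{proof}

\section{Completing the proof of Theorem~\ref{main}}\label{secfinal}
\begin{proof}[Proof of Theorem~\ref{main}]
Two translates of one box have a sumset of size exactly $(2n-1)^d$. It therefore suffices to show that, for large $n$, transversals with $|A+B|\le(2n-1)^d$ are translates of one box. We use induction on $d$, and suppose that there are counterexamples for infinitely many $n$.

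By Lemma~\ref{structure}, we may pass to a subsequence and regard $A$ and $B$ as transversals of $n\Z^d$ in $\Z^d$, with $A/n\to K$ and $B/n\to K$. After translating, we may assume that $K=-K$.

If $d=1$, then $K=[-\frac12,\frac12]$, and $A,B$ are sets of $n$ integers. Suppose that $d\ge2$. Since
\[(2n-1)^d=(2n)^d-d(2n)^{d-1}+O(n^{d-2}),\]
Lemma~\ref{boundary} gives $\sigma(K)\ge2d$. By Lemma~\ref{tile}, we may change basis so that $K=[-\frac12,\frac12]^d$. Lemma~\ref{cube}, applied to each coordinate, shows that for large $n$ each coordinate takes exactly $n$ values on $A$ and exactly $n$ values on $B$.

In both cases, since $|A|=|B|=n^d$, we have
\[A=X_1\times\dots\times X_d,\qquad B=Y_1\times\dots\times Y_d,\qquad|X_i|=|Y_i|=n.\]
Thus $|A+B|=\prod|X_i+Y_i|$. Each factor is at least $2n-1$, so each factor equals $2n-1$. It follows that $X_i$ and $Y_i$ are arithmetic progressions. They lie in an interval of length $n+o(n)$, so they consist of consecutive integers. Hence $A$ and $B$ are translates of $\{0,\dots,n-1\}^d$, and their images in $G$ are translates of one box. This is a contradiction.
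\end{proof}

\appendix
\section{Proof of Lemma~\ref{count}}\label{appcount}
Choose a primitive vector that is not orthogonal to any $\nu_j$, and make it the last vector of a basis of $\Z^d$. In this basis the last coordinate $\nu_{jd}$ of each $\nu_j$ is nonzero. For $x\in\R^{d-1}$ put
\[u_j(x)=\frac{\gamma_j-\langle\nu_j,(x,0)\rangle}{|\nu_{jd}|},\qquad u^+=\min_{\nu_{jd}>0}u_j,\qquad u^-=\min_{\nu_{jd}<0}u_j.\]
The fiber of $P$ over $x$ is the interval $[-u^-(x),u^+(x)]$, which may be empty.

Its length $\ell(x)=\max(u^+(x)+u^-(x),0)$ has bounded Lipschitz constant and support of diameter $O(n)$, and is affine off $O(1)$ hyperplanes. So $\ell$ is affine on all but $O(n^{d-2})$ of the unit cubes centered at lattice points, and
\[\sum_{x\in\Z^{d-1}}\ell(x)=\vol P+O(n^{d-2}).\]
Put $\psi(t)=\lfloor t\rfloor-t+\frac12$. A nonempty fiber contains $\ell+\psi(u^+)+\psi(u^-)$ integers. Let $D_j\subset\R^{d-1}$ be the projection of the face of $P$ on which $\langle\nu_j,\cdot\rangle=\gamma_j$. This is a convex set of diameter $O(n)$, and
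\[|P\cap\Z^d|-\vol P=\sum_{j=1}^m\ \sum_{x\in D_j\cap\Z^{d-1}}\psi(u_j(x))+O(n^{d-2}).\]

Suppose that $j$ is rational, and put $q=|\nu_{jd}|$. The function $\psi(u_j(x))$ has period $q$ in each coordinate of $x$. Since $\nu_j$ is primitive and $\gamma_j\in\Z+\frac12$, over a full period $u_j(x)$ is uniformly distributed modulo $1$ on the numbers $(i+\frac12)/q$ with $0\le i<q$. The mean of $\psi$ on these numbers is $0$. So the inner sum is $O(n^{d-2})$.

If $j$ is not rational, then $\nu_{ji}/\nu_{jd}$ is irrational for some $i<d$. The set $D_j$ meets $O(n^{d-2})$ lattice lines in direction $i$, each in an interval of length $O(n)$. By the equidistribution of an irrational rotation, which is uniform in the starting point, the sum of $\psi(u_j(x))$ along each of these intervals is $o(n)$, uniformly. So the inner sum is $o(n^{d-1})$, and the lemma follows.\qed

\end{document}
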